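# Coinvariants of ℤ/p without generating invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sezer and Shank found the reduced Gröbner bases of the Hilbert ideals of the modular representations $mV_2\oplus \ell V_3$, $V_4$ and $V_5$ of $\mathbb Z/p$. Their proof starts from generating sets for rings of invariants. We give a short proof that needs no generating set. It rests on one inequality for the monomials that can occur in an invariant. We also rederive the module structure of the coinvariants.

## 1. Introduction

Let $F$ be a field of characteristic $p$, let $G=\langle\sigma\rangle$ have order $p$, and put $\Delta=\sigma-1$. For a representation $V$, let $R=F[V]$. The *Hilbert ideal* $H\subset R$ is generated by the homogeneous invariants of positive degree, and $C=R/H$ is the ring of *coinvariants*.

Each indecomposable summand $V_n$ of $V$, where $n\le p$, contributes a *block* of variables $x_0,\dots,x_{n-1}$ with
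$$\sigma x_i=x_i+x_{i+1},\qquad x_n=0.$$
Our $x_i$ is $X_{n-i}$ in [SS]. We use the graded reverse lexicographic order with $x_0>x_1>\cdots$. For $mV_2\oplus\ell V_3$ we call the variables of the $i$th block $a_i,b_i$ if $i\le m$, and $a_i,b_i,c_i$ if $i>m$. For $V_5$ we put
$$q=x_2^2-2x_1x_3-x_2x_3 .$$

**Theorem 1** (Sezer–Shank [SS]). *The reduced Gröbner basis of $H$ is as follows.*

* **(a)** *For $mV_2\oplus\ell V_3$:* $\ a_i^p$ *(all $i$)*, $\ b_i\ (i\le m)$, $\ c_i\ (i>m)$, $\ b_ib_j\ (m<i\le j)$.
* **(b)** *For $V_4$:* $\ x_3,\ x_2^2,\ x_1^{p-3}x_2,\ x_1^{p-1},\ x_0^p$.
* **(c)** *For $V_5$, $p\ge7$:* $\ x_4,\ x_3^2,\ q,\ x_1x_2x_3,\ x_1^{p-4}x_3,\ x_1^{p-3}x_2,\ x_1^{p-1},\ x_0^p$.
* **(d)** *For $V_5$, $p=5$:* $\ x_4,\ x_3^2,\ q,\ x_1x_2x_3,\ x_1^2x_2+2x_1^2x_3,\ x_1^3x_3,\ x_1^4,\ x_0^5$.

In particular $H$ is generated in degrees at most $p$, as the Derksen–Kemper conjecture predicts. The monomials divisible by none of the leading monomials form a basis of $C$. With $T=1+t+\dots+t^{p-1}$, the Hilbert series are therefore

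* (a) $(1+\ell t)\,T^{m+\ell}$;
* (b) $\big(1+2(t+\dots+t^{p-3})+t^{p-2}\big)T$;
* (c) $\big(1+3t+4t^2+3(t^3+\dots+t^{p-4})+2t^{p-3}+t^{p-2}\big)T$;
* (d) $(1+3t+4t^2+2t^3)\,T$.

### Previous work

The proof of (a) in [SS] uses the Campbell–Hughes generators of $F[mV_2]^G$ [CH], together with generators for $V_3$, $V_2\oplus V_3$ and $2V_3$. The proofs of (b) and (c) use Shank's SAGBI bases [Sh]. They examine four and five families of transfers respectively, and they need an explicit expansion of an orbit product. Part (d) is a MAGMA computation.

Fleischmann, Sezer, Shank and Woodcock [FSSW] later bounded the top degree of $C$ for every $V$. Sezer [Se1] proved the Derksen–Kemper bound for every $V_n$. Sezer [Se2] and Elmer–Sezer [ES] showed that $H$ is generated by the $p$th powers of the first variables of the blocks, together with polynomials in the other variables. This settles $mV_2$ and removes the need to expand the orbit product, but it does not identify those polynomials in general. Wehlau [W] gave another route to generating invariants, through covariants of binary forms. I know of no earlier proof of (b) or (c) that avoids a generating set for $R^G$.

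### What is new

The contribution is the proof. The hard direction is that *every* invariant of positive degree lies in the proposed ideal. In (a), (b) and (c), Lemma 2 proves this at once for all degrees above two. The opposite inclusion needs only a few invariants of degree at most three and three power sums.

Sections 2 and 3 prove (a)–(c), using no outside result except Buchberger's criterion. Section 4 proves the computer case (d) by hand. Section 5 rederives the module decomposition theorems of [SS]. The incidental orbit-product formula of [SS] is neither used nor reproved.

Lemma 2 is a modular form of the classical fact that highest weights of finite-dimensional $\mathfrak{sl}_2$-modules are nonnegative. Its differentiation step comes from the proof by Reid, Roberts and Roitman [RRR, Theorem 5] of the Lefschetz property of monomial complete intersections. That argument was adapted to characteristic $p$ in [LN, §2]. The quadratic and cubic invariants used below are classical.

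## 2. The inequality

In a block of size $n$, give $x_i$ *depth* $i$ and *height* $n-1-i$. Extend both additively to monomials.

**Lemma 2.** *Let $V$ be any representation. Let $\mu$ be a monomial of depth $w\le p-2$ whose exponents are all less than $p$. If $\mu$ occurs in an invariant, then its height is at most $w$.*

*Proof.* Write $\mu=u_1\cdots u_d$, where $u_k$ is a variable of depth $i_k$ in a block of size $n_k$. Let $f$ be a homogeneous invariant in which $\mu$ occurs.

*Polarize.* Put $B=F[t_1,\dots,t_d]/(t_1^{n_1},\dots,t_d^{n_d})$. Let $\pi_k:R_1\to B$ be the linear map that sends the variable of depth $i$ in the block of $u_k$ to $t_k^i$, and kills the other blocks. Then $\pi_k(\sigma v)=(1+t_k)\pi_k(v)$. Define a linear map $P:R_d\to B$ on products of linear forms by
$$P(v_1\cdots v_d)=\sum_{\tau\in S_d}\prod_k\pi_k(v_{\tau(k)}).$$
Then $P(\Delta g)=L\,P(g)$ for $g\in R_d$, where $L=\prod_k(1+t_k)-1$. So a polynomial $\Phi$ representing $P(f)$ satisfies
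$$L\Phi\in(t_1^{n_1},\dots,t_d^{n_d}).$$
The only monomial of $R_d$ whose image involves $t_1^{i_1}\cdots t_d^{i_d}$ is $\mu$. The coefficient in $P(\mu)$ is the product of the factorials of the exponents of $\mu$, which is nonzero. Hence $t_1^{i_1}\cdots t_d^{i_d}$ occurs in $\Phi$.

*Differentiate.* Write $\partial_k=\partial/\partial t_k$. If $L^s\Psi\in(t_1^{r_1},\dots,t_d^{r_d})$, then
$$L^{s+1}\partial_k\Psi=L\,\partial_k(L^s\Psi)-s(\partial_kL)\,L^s\Psi\ \in\ (t_1^{r_1},\dots,t_k^{r_k-1},\dots,t_d^{r_d}).$$
Applying this $i_k$ times for each $k$ gives
$$L^{w+1}\,\partial_1^{i_1}\cdots\partial_d^{i_d}\Phi\ \in\ \mathfrak a:=(t_1^{n_1-i_1},\dots,t_d^{n_d-i_d}).$$
Since each $i_k<p$, the derivative has nonzero constant term. It is therefore a unit modulo $\mathfrak a$, and so $L^{w+1}\in\mathfrak a$.

Suppose the height $\sum_k(n_k-1-i_k)$ were at least $w+1$. Then some monomial of degree $w+1$ would lie outside the monomial ideal $\mathfrak a$. But every monomial of degree $w+1$ occurs in $L^{w+1}$, because the lowest-degree part is $(t_1+\dots+t_d)^{w+1}$ and $w+1<p$. This is a contradiction. ∎

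## 3. Proof of Theorem 1(a)–(c)

We use three elementary facts.

**(F1)** *For every linear form $v$ we have $v^p\in H$.* Indeed, $v$ is a root of $\prod_{j\in\mathbb F_p}(X-\sigma^jv)$, whose non-leading coefficients lie in $H$.

**(F2)** *For $1\le k<p$, the invariant $s_k=\sum_{j\in\mathbb F_p}(\sigma^jx_0)^k$ contains no monomial of depth less than $p-1$. A monomial $\prod x_i^{r_i}$ of degree $k$ and depth $p-1$ has the nonzero coefficient $-k!/\prod_i r_i!\,(i!)^{r_i}$.*

Indeed, $\sigma^jx_0=\sum_i\binom ji x_i$. So the coefficient in $(\sigma^jx_0)^k$ of a monomial of depth $w$ is a polynomial in $j$ of degree $w$, with leading coefficient $k!/\prod_i r_i!\,(i!)^{r_i}$. The sum $\sum_jj^w$ is $0$ for $0\le w<p-1$, and is $-1$ for $w=p-1$.

**(F3)** *The part of least depth of an invariant is killed by the derivation $\delta:x_i\mapsto x_{i+1}$.* Indeed, for a monomial $\mu$, the difference $\Delta\mu-\delta\mu$ involves only monomials at least two deeper than $\mu$.

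In each case let $I$ be the ideal generated by the list in Theorem 1. The linear invariants are spanned by the last variables of the blocks, so they lie in $I$.

### (a) The representations $mV_2\oplus\ell V_3$

For $i,j>m$, including $i=j$, direct substitution shows that
$$b_ib_j-a_ic_j-c_ia_j-c_ib_j\tag{1}$$
is invariant. With the linear invariants and (F1), this gives $I\subseteq H$.

A nonconstant monomial outside $I$ has exponents less than $p$. It equals $\alpha$ or $b_j\alpha$, where $\alpha$ is a monomial in the $a_i$ and $j>m$. In the first case it has depth $0$ and positive height. In the second case $p\ge3$, the depth is $1$, and the height exceeds $1$ unless $\alpha=1$. By Lemma 2, no such monomial occurs in an invariant of degree at least two. Hence $H=I$.

### (b) The representation $V_4$

By (1), applied to the last three variables, $H$ contains $x_3$ and $x_2^2$. The monomials outside $(x_3,x_2^2)$ are
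$$x_0^rx_1^s\qquad\text{and}\qquad x_0^rx_1^sx_2.$$
Those of depth at least $p-1$ are multiples of $x_1^{p-3}x_2$ or $x_1^{p-1}$. By (F2), the invariants $s_{p-2}$ and $s_{p-1}$ show in turn that these two monomials lie in $H$. With (F1), we get $I\subseteq H$.

Every monomial outside $I$ has depth at most $p-2$ and exponents less than $p$. The variables $x_0,x_1,x_2$ contribute $3,1,-1$ to height minus depth. By Lemma 2, the only monomial outside $I$ that could occur in an invariant of degree at least two is $x_1x_2$.

By Lemma 2 again, a quadratic invariant has no term of depth less than $3$. Its part of depth $3$ vanishes by (F3), since
$$\delta(\alpha x_0x_3+\beta x_1x_2)=(\alpha+\beta)x_1x_3+\beta x_2^2 .$$
So $x_1x_2$ does not occur, and $H=I$.

In (a) and (b) the lists are minimal sets of monomial generators, so they are reduced Gröbner bases.

### (c) The representation $V_5$

Put $K'=(x_4,x_3^2,q)$ and $K=K'+(x_1x_2x_3)$. Steps 1 and 2 hold for all $p\ge5$.

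**Step 1: $K\subseteq H$.** We have $x_4,x_3^2\in H$ as in (b). Since $\Delta q=-x_4(2x_1+3x_2+x_3)$, the quadric
$$Q=q+x_4(2x_0+3x_1+x_2)$$
is invariant. So $K'\subseteq H$. Modulo $K'$ we have $x_2^2x_3\equiv0$ and $x_2^3\equiv2x_1x_2x_3$. In particular $K'$ contains every cubic monomial of depth at least $7$.

Define linear forms
$$y_i=(\Delta-\Delta^2/2+\Delta^3/3-\Delta^4/4)^i\,x_0=x_i+(\text{deeper variables}),\tag{2}$$
and let $D$ be the derivation with $Dy_i=y_{i+1}$. Over $\mathbb Q$ the operator in parentheses is $\log\sigma$ on linear forms, so $\sigma=\exp D$ on the polynomial ring. The cubic
$$J=2y_2^3-6y_1y_2y_3+6y_0y_3^2+9y_1^2y_4-12y_0y_2y_4$$
satisfies $DJ=0$ by direct differentiation. So it is invariant over $\mathbb Z[1/6]$, and hence over $F$. Modulo $K'$,
$$J\equiv2x_2^3-6x_1x_2x_3\equiv-2x_1x_2x_3 .$$
Thus $K\subseteq H$.

Since $x_2^2x_3$ and $x_2^3$ lie in $K$, every monomial outside $K$ has one of the forms
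$$x_0^rx_1^s,\quad x_0^rx_1^sx_2,\quad x_0^rx_1^sx_3,\quad x_0^rx_1^sx_2^2,\quad x_0^rx_2x_3.\tag{3}$$

**Step 2: quadratic invariants lie in $K$.** By Lemma 2 they have no term of depth less than $4$. After subtracting a multiple of $Q$, we may assume that $x_2^2$ does not occur. The parts of depth $4$ and $5$ then vanish in turn by (F3), since
$$\delta(\alpha x_0x_4+\beta x_1x_3)=(\alpha+\beta)x_1x_4+\beta x_2x_3,$$
$$\delta(\alpha x_1x_4+\beta x_2x_3)=(\alpha+\beta)x_2x_4+\beta x_3^2.$$
All deeper quadratic monomials lie in $(x_4,x_3^2)$.

**Step 3: $I\subseteq H$ for $p\ge7$.** The monomials in (3) of depth at least $p-1$ are multiples of
$$x_1^{p-4}x_3,\qquad x_1^{p-5}x_2^2,\qquad x_1^{p-3}x_2\qquad\text{or}\qquad x_1^{p-1}.\tag{4}$$
Modulo $K$ the second is twice the first. By (F2),
$$s_{p-3}\equiv-\tfrac{p-3}{6}\,x_1^{p-4}x_3-\tfrac14\tbinom{p-3}{2}\,x_1^{p-5}x_2^2\equiv-\tfrac52\,x_1^{p-4}x_3\pmod K .$$
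So the first two monomials in (4) lie in $H$. Then $s_{p-2}$ and $s_{p-1}$ give the last two in turn, and (F1) gives $x_0^p$.

**Step 4: $H\subseteq I$.** The ideal $I$ contains all the monomials in (4). So a monomial outside $I$ appears in (3), has depth at most $p-2$, and has exponents less than $p$. The variables $x_0,x_1,x_2,x_3$ contribute $4,2,0,-2$ to height minus depth. This difference is therefore positive for every monomial in (3) of degree at least three. By Lemma 2, all invariants of degree at least three lie in $I$. With Step 2, we get $H=I$.

Finally we apply Buchberger's criterion. The only non-monomial generator is $q$, with leading monomial $x_2^2$. So only its S-polynomials with $x_1x_2x_3$ and $x_1^{p-3}x_2$ need checking. They are multiples of $x_3^2$ and $x_1^{p-4}x_3$ respectively. The list is thus a Gröbner basis, and it is reduced by inspection. ∎

## 4. Proof of Theorem 1(d)

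Let $p=5$, let $I$ be the ideal generated by the list in (d), and put $u_j=\sigma^jx_0-x_0$. Following [FSSW], we sum products of such differences over $j\in\mathbb F_5$. Expanding the products shows that these sums lie in $H$. Modulo $K$,
$$\sum_ju_j^3\equiv x_1^2x_2-x_1^2x_3-x_1x_2^2\equiv x_1^2x_2+2x_1^2x_3,$$
$$\sum_ju_j^3(\sigma^jx_2-x_2)\equiv-x_1^3x_3 .$$
By (3), the ideal generated by $K$ and these two elements contains every quartic monomial in $x_1,\dots,x_4$ other than $x_1^4$. So $\sum_ju_j^4$ gives $x_1^4\in H$. With (F1), we get $I\subseteq H$.

Invariants of degree one or two lie in $K$ by Step 2. For degree three, note that $G$ permutes the basis $\sigma^jx_0$ of $R_1$, and permutes the cubic monomials in this basis freely. So every cubic invariant has the form $\sum_j\sigma^jg=\Delta^4g$. After adding a multiple of $\Delta(x_0^3)$ to $g$, we may assume that $g$ is $cx_0^3$ plus terms of depth at least $2$. Cubic monomials of depth at least $6$ lie in $K$ by (3). Since $s_1,s_2\in K$, we obtain
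$$\Delta^4g\equiv c\,s_3\equiv c\sum_ju_j^3\pmod K,$$
and this lies in $I$.

Now let $f=\sum f_ix_0^i$ be an invariant of degree at least four, with $f_i\in F[x_1,\dots,x_4]$. Then $f_0\in I$ because of its degree. The operator $\partial/\partial x_0$ commutes with $\sigma$, a fact also used in [Se2]. So $\partial f/\partial x_0\in I$ by induction on the degree. The only generator of $I$ involving $x_0$ is $x_0^5$, so $f_1,\dots,f_4\in I$. Thus $f\in I$, and $H=I$.

Every S-polynomial of two generators with non-coprime leading monomials is a form of degree at least four in $x_1,\dots,x_4$. It reduces to zero, because every monomial of that kind is divisible by a leading monomial. The basis is reduced by inspection. ∎

## 5. The module structure

Write $C_d$ for the component of degree $d$, and put $V_k=0$ for $k\le0$. Always $C_0\cong V_1$. The following decompositions are due to [SS], where the exceptions at $p=7$ and $p=11$ were found by computer.

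**Theorem 3.**

**(a)** *For $mV_2\oplus\ell V_3$, consider the component of $C$ of degree $d_i$ in the $i$th block for each $i$. If all $d_i<p$, and exactly $k\ge1$ of the $d_i$ with $i>m$ are nonzero, it is $V_2\oplus(k-1)V_1$. Every other nonzero component is $V_1$.*

**(b)** *For $V_4$:*

| degree | $C_d$ |
|---|---|
| $1\le d\le p-3$ | $V_{d+2}\oplus V_{d-1}$ |
| $d=p-2,\ p-1$ | $V_{p-1}\oplus V_{p-3}$ |
| $p\le d\le 2p-3$ | $V_{2p-2-d}\oplus V_{2p-3-d}$ |

**(c)** *For $V_5$ and $p\ge7$:*

| degree | $C_d$ |
|---|---|
| $d=1$ | $V_4$ |
| $d=2$ | $V_6\oplus V_2$ |
| $d=3$ | $V_6\oplus V_4\oplus V_1$, but $V_6\oplus V_3\oplus V_2$ if $p=7$ |
| $d=4$ | $V_7\oplus V_4\oplus V_3$, but $V_6\oplus V_4\oplus V_3$ if $p=7$ and $V_6\oplus V_5\oplus V_3$ if $p=11$ |
| $5\le d\le p-4$, $\ 3d\equiv1 \pmod p$ | $V_{d+2}\oplus V_{d+1}\oplus V_{d-2}\oplus V_1$ |
| $5\le d\le p-4$, $\ 3d\equiv2 \pmod p$ | $V_{d+3}\oplus 2V_{d-1}\oplus V_1$ |
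| $5\le d\le p-4$, otherwise | $V_{d+3}\oplus V_d\oplus V_{d-2}\oplus V_1$ |
| $d=p-3\ge5$ | $V_{p-1}\oplus V_{p-3}\oplus V_{p-5}\oplus V_1$, but $V_{10}\oplus2V_7\oplus V_1$ if $p=11$ |
| $d=p-2,\ p-1$ | $V_{p-1}\oplus V_{p-3}\oplus V_{p-4}\oplus V_1$ |
| $p\le d\le2p-3$ | $V_{2p-2-d}\oplus V_{2p-3-d}\oplus V_{2p-4-d}$, plus $V_1$ if $d\le p+1$ |

*Proof.* For (a), put $\alpha=\prod a_i^{d_i}$. A component of the first kind has a basis consisting of $\alpha$ and the $k$ fixed elements $b_i\alpha/a_i$. Also $\Delta\alpha=\sum_{i>m}d_ib_i\alpha/a_i\ne0$. Every other component contains at most one basis monomial.

**Passing to a graded operator.** For (b) and (c), use the coordinates (2), giving $y_i$ depth $i$. The span of the monomials of depth at least $w$ is the same in both coordinate systems. For $V_5$, substitution gives $y_2^2-2y_1y_3\equiv q$ modulo $(x_4,x_3^2)$. So Section 3 shows that $H$ is generated by $y_0^p$, the monomials of depth at least $p-1$, and
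$$y_3,\ y_2^2\quad\text{for }V_4;\qquad y_4,\ y_3^2,\ y_2^2-2y_1y_3,\ y_1y_2y_3\quad\text{for }V_5 .$$

Thus $C$ is graded by depth in the $y_i$, with depths at most $p-2$. The monomial basis from Theorem 1, with $y$ in place of $x$, spans $C$ and so is again a basis. For $k<p$, the part of $\sigma$ that raises depth by $k$ is $D^k/k!$. Hence $D$ acts on $C$, and there
$$\Delta=D+D^2/2!+\dots+D^{p-2}/(p-2)!.$$
So $\Delta$ and $D$ have the same Jordan type, kernel and stable subspaces.

Choose a Jordan basis for $D$ that is homogeneous for depth. Write $[a,b]$ for a Jordan chain occupying the depths $a,\dots,b$. It contributes $V_{b-a+1}$. The rank of $D^{b-a}$ from depth $a$ to depth $b$ is the number of chains containing $[a,b]$.

The basis of $C_d$ consists of three rows, indexed by depth,
$$\begin{aligned}
e_w&=y_0^{d-w}y_1^w, & \max(0,d-p+1)&\le w\le\min(d,p-2),\\
f_w&=y_0^{d-w+1}y_1^{w-2}y_2, & \max(2,d-p+2)&\le w\le\min(d+1,p-2),\\
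g_w&=y_0^{d-w+2}y_1^{w-3}y_3, & \max(3,d-p+3)&\le w\le\min(d+2,p-2),
\end{aligned}$$
together with $h=y_0^{d-2}y_2y_3$, of depth $5$, when $2\le d\le p+1$. Symbols outside these ranges mean zero. For $V_4$ we put $g_w=h=0$. On the basis elements,
$$\begin{aligned}
De_w&=(d-w)e_{w+1}+wf_{w+1},\\
Df_w&=(d-w+1)f_{w+1}+(2w-3)g_{w+1},\\
Dg_w&=(d-w+2)g_{w+1}\quad(\text{plus }h\text{ if }w=4),\qquad Dh=0 .
\end{aligned}\tag{5}$$

Let $M=C_d/Fh$. These formulas are triangular, so $D$ is injective on $M$ in each depth less than $\min(d,p-2)$. In particular, if $d\ge5$ and $h\ne0$, then $h\notin DC_d$, and so $C_d\cong M\oplus V_1$.

**Degrees $d\ge p-2$.** By injectivity, every chain of $M$ ends at depth $p-2$, as does every nonempty row. So the chains have the lengths of the rows. This gives the last two lines of both tables. The first elements of the rows generate the chains.

**$V_4$ with $1\le d\le p-3$.** The part of depth $d+1$ in $\sigma e_0=(y_0+y_1+y_2/2)^d$ is $\frac d2f_{d+1}\neq0$. So one chain is $[0,d+1]$. For $d\ge2$, injectivity below depth $d$ shows that the remainder is a single chain $[2,d]$.

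Explicitly, the parts of depth $d+1$ in $\sigma e_2$ and $\sigma f_2$ are $\frac{d+2}2f_{d+1}$ and $f_{d+1}$. So $e_0$ and $e_2-\frac{d+2}2f_2$ generate the two chains. The fixed space is spanned by $f_{d+1}$ and $e_d-df_d$.

**$V_5$ with $3\le d\le p-3$.** Put $r=\min(d+2,p-2)$. By (5), the chains of $M$ start at $0,2,3$ and end, in some order, at $d,d+1,r$. Take the parts of depth $d+1$ in
$$\sigma e_0=(y_0+y_1+\tfrac12y_2+\tfrac16y_3)^d,\qquad \sigma f_2=(y_0+y_1+\tfrac12y_2+\tfrac16y_3)^{d-1}(y_2+y_3).$$
Using $y_2^2=2y_1y_3$, we find that in $M$ they are $\frac d2u$ and $v$, where
$$u=f_{d+1}+\tfrac{(d-1)(3d-4)}6\,g_{d+1},\qquad v=f_{d+1}+(d-1)^2g_{d+1}.$$
Therefore
$$v-u=\tfrac{(d-1)(3d-2)}6\,g_{d+1},\qquad Du=\tfrac{(d+2)(3d-1)}6\,g_{d+2},\qquad Dv=d^2g_{d+2}.$$

Depth $2$ is spanned by $D^2e_0$ and $f_2$. So the chain starting at $0$ reaches $d+1$, and the chain starting at $2$ does so exactly when $3d\not\equiv2$. If $d\le p-4$, the chain starting at $0$ reaches $d+2$ unless $3d\equiv1$, in which case the chain starting at $2$ does. If $d=p-3$, then $3d\not\equiv1$, and $3d\equiv2$ only for $p=11$. The chains of $M$ are thus
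$$\begin{cases}
[0,d+1],\ [2,d+2],\ [3,d]&\text{if }3d\equiv1\pmod p,\\
[0,r],\ [2,d],\ [3,d+1]&\text{if }3d\equiv2\pmod p,\\
[0,r],\ [2,d+1],\ [3,d]&\text{otherwise.}
\end{cases}$$
This settles $d\ge5$.

For $d=3,4$, formulas (5) show that $D$ maps depth $4$ of $C_d$ bijectively onto depth $5$. So the chains of $C_d$ are those of $M$, except that the unique chain ending at $4$ now ends at $5$. This gives the stated decompositions.

**$V_5$ with $d\le2$.** Clearly $C_1\cong V_4$. In $C_2$ the depths $0,\dots,5$ have dimensions $1,1,2,2,1,1$. By (5), $D^5e_0=20h\ne0$, and $D$ is bijective from depth $2$ to depth $3$. The chains are $[0,5]$ and $[2,3]$. ∎

## References

* [CH] H. E. A. Campbell and I. P. Hughes, *Vector invariants of $U_2(\mathbb F_p)$: a proof of a conjecture of Richman*, Adv. Math. 126 (1997), 1–20.
* [ES] J. Elmer and M. Sezer, *Locally finite derivations and modular coinvariants*, arXiv:1605.06363.
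* [FSSW] P. Fleischmann, M. Sezer, R. J. Shank and C. F. Woodcock, *The Noether numbers for cyclic groups of prime order*, arXiv:math/0508075.
* [LN] S. Lundqvist and L. Nicklasson, *On the structure of monomial complete intersections in positive characteristic*, arXiv:1604.06820.
* [RRR] L. Reid, L. G. Roberts and M. Roitman, *On complete intersections and their Hilbert functions*, Canad. Math. Bull. 34 (1991), 525–535.
* [Se1] M. Sezer, *A note on the Hilbert ideals of a cyclic group of prime order*, J. Algebra 318 (2007), 372–376.
* [Se2] M. Sezer, *Decomposing modular coinvariants*, J. Algebra (2015), doi:10.1016/j.jalgebra.2014.08.059.
* [Sh] R. J. Shank, *S.A.G.B.I. bases for rings of formal modular seminvariants*, Comment. Math. Helv. 73 (1998), 548–565.
* [SS] M. Sezer and R. J. Shank, *Coinvariants for modular representations of cyclic groups of prime order*, arXiv:math/0409107.
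* [W] D. L. Wehlau, *Invariants for the modular cyclic group of prime order via classical invariant theory*, J. Eur. Math. Soc. 15 (2013), 775–803.
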